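\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Example}[Def]{Example}
\newenvironment{Exa}{\begin{Example}\rm}{\end{Example}}

\newcommand{\proofof}[1]{\noindent{\bf Proof of #1.}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\C}{{\bf C}}

\title{Full fibres and openness of holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kwieci\'nski and Tworzewski proved that a holomorphic map to a locally
irreducible space of dimension $d$ is open if and only if any $d$ points
of any fibre can be approximated by general fibres. We give a short proof,
which needs only projections along lines and elementary properties of
analytic sets. It also yields their results for reducible targets.
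\end{abstract}

\section{Introduction.}

Since the work of Remmert, the openness of a holomorphic map has usually
been read off the dimensions of its fibres. In \cite{KT}, Kwieci\'nski and
Tworzewski found a purely topological criterion, valid for an arbitrary
source space. Their invariant $\phi(f)$ counts how many points of a fibre
of $f$ can always be approximated together by general fibres. Their main
theorem says that, over a locally irreducible space of dimension $d$,
either $f$ is open and $\phi(f)=\infty$, or $f$ is not open and
$\phi(f)<d$. The criterion was later sharpened by Adamus \cite{A} and
carried over to schemes by Adamus, Bierstone and Milman \cite{ABM2}. The
invariant itself was studied further by Seyedinejad \cite{S}.

The proofs known to us rest on the theory of fibre dimension. The original
one uses a partition of the source into pieces of constant rank, a Sard
theorem for the Remmert Rank and a dimension count in a fibred power; it
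then obtains openness from the Remmert Rank Theorem. The shortest analytic
treatment that we know, \cite[Section 4]{ABM1}, is derived from \cite{A}.
It uses the Cartan--Remmert semicontinuity theorem and the Rank Theorem to
show that the largest fibres lie over an analytic set. It starts from a
jump of fibre dimension, so an open mapping theorem is still needed to
reach the criterion. The algebraic proof in \cite{ABM2} uses the
corresponding theorems of Chevalley and Grothendieck.

In this paper we do without all of these results. After projections along
lines, the source becomes an analytic subset of a product $V\times W$,
where $V$ is open in the target, $W$ is a ball, and the fibre under study
is the whole of $W$. The set $B\subset V$ over which the fibre is the whole
of $W$ is then analytic for a trivial reason, and it does two jobs. It lies
in the image of $f$, so the equality $B=V$ gives openness. If $B\neq V$,
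it is an exceptional set outside which some $d$ points cannot be
approximated. Neither the dimension nor the components of the source enter
the proof of the main theorem.

Both ingredients have precedents. The dimension count in a $d$-fold fibred
power is the idea of \cite{KT}, and it is applied to the locus of the
largest fibres in \cite{A} and \cite{ABM1}. Successive projection is the
classical Noether normalization with parameters; it is used in the study of
flatness in \cite[Section 5]{ABM1} and \cite{ABM3}. Our contribution is to
project first and count afterwards, which makes the general theory
unnecessary.

\section{Statement of results.}

All analytic spaces are complex and reduced, and carry their transcendental
topology. Target spaces have finite dimension. A {\it boundary set} is a
set with empty interior. We recall the invariant of \cite{KT}.

\begin{Def}
Let $f:X\to Y$ be a holomorphic map, let $x_1,\dots,x_i$ be points of one
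fibre $f^{-1}(y)$, not necessarily distinct, and let $B\subset Y$. These
points can be {\bf approximated outside $B$} if there are
$y_n\in Y\setminus B$ and $x_{ln}\in f^{-1}(y_n)$ such that $y_n\to y$ and
$x_{ln}\to x_l$ for $l=1,\dots,i$. They can be {\bf approximated by general
fibres} if this holds for every boundary set $B$.

The number $\phi(f)$ is the supremum of those $i\geq1$ for which all
$i$-tuples in all fibres can be approximated by general fibres. It is $0$
if there is no such $i$.
\end{Def}

Approximability passes to subtuples, so $\phi(f)\geq i$ means exactly that
all $i$-tuples can be approximated by general fibres. Our aim is to prove
the main theorem of \cite{KT} (Theorem 4 there).

\begin{Thm}
\label{main}
For a holomorphic map $f:X\to Y$ of analytic spaces, with $Y$ locally
irreducible of dimension $d$, the following are equivalent:
\begin{enumerate}
\item $\phi(f)=\infty$,
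\item $\phi(f)\geq d$,
\item $f$ is open.
\end{enumerate}
\end{Thm}

The next example, taken from \cite{KT}, shows that the bound is sharp. It
is also the model for our proof.

\begin{Exa}
Let $X=\{(v,t)\in\C^d\times\C^d: v_1t_1+\dots+v_dt_d=0\}$ and $f(v,t)=v$.
The fibre over $0$ is the whole of $\C^d$ and the other fibres are
hyperplanes. Thus $d$ linearly independent vectors in the fibre over $0$
cannot be approximated outside $B=\{0\}$. Here $\phi(f)=d-1$.
\end{Exa}

In the last section we deduce the two extensions to arbitrary targets given
in \cite[Theorems 5 and 6]{KT}. (The formula for $\phi$ over a smooth
target, also in \cite{KT}, is a separate result and is not discussed here.)

\begin{Thm}
\label{normal}
Let $f:X\to Y$ be holomorphic, let $d=\dim Y$, and let
$\hat f:\hat Y\times_YX\to\hat Y$ be the base change of $f$ by the
normalization $\pi:\hat Y\to Y$. Then the conditions
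$\phi(\hat f)=\infty$ and $\phi(\hat f)\geq d$ are each equivalent to the
openness of $f$.
\end{Thm}

For the second extension we write
$\rho_xf=\dim_xX-\dim_xf^{-1}(f(x))$ for the Remmert Rank. A {\it branch}
of $Y$ at $y$ is a representative $Y'$ of an irreducible component of the
germ of $Y$ at $y$. The restriction $f^{-1}(Y')\to Y'$ of $f$ is denoted by
$f^{Y'}$.

\begin{Thm}
\label{reducible}
Let $f:X\to Y$ be holomorphic. Suppose that at each point of $Y$ the
dimensions of the branches add up to at most $D$. The following are
equivalent:
\begin{enumerate}
\item $\phi(f)=\infty$,
\item $\phi(f)\geq D$,
\item at each $y\in Y$ there is a branch $Y'$ such that
$\rho_xf^{Y'}=\dim_yY'$ for all $x\in f^{-1}(y)$.
\end{enumerate}
\end{Thm}

\section{Standard facts.}

We shall use the following facts from the local theory of analytic sets
(see \cite[Chapters 3, 5 and 9]{GR}). The first is the usual consequence of
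the Weierstrass theorems, proved with resultants. A {\it finite} map is a
proper map with finite fibres.

\begin{itemize}
\item[(A)] Let $T$ be an analytic space, let $Z\subset T\times\C$ be
locally analytic, and let $(a,0)$ be an isolated point of
$Z\cap(\{a\}\times\C)$. Then the projection to $T$ maps some open
neighbourhood of $(a,0)$ in $Z$ finitely onto a locally analytic subset of
$T$.

\item[(B)] The intersection of any family of analytic subsets is analytic.

\item[(C)] A proper analytic subset of an irreducible space is nowhere
dense and has smaller dimension. A point at which a space is irreducible
has arbitrarily small irreducible open neighbourhoods.

\item[(D)] If all fibres of a holomorphic map $S\to V$ have dimension at
most $m$, then $\dim S\leq\dim V+m$.

\item[(E)] Let $\emptyset\neq E\subset A$ be analytic subsets of a space
$S$ of finite dimension. If $E\subset\overline{S\setminus A}$, then
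$\dim E<\dim(S\setminus A)$.
\end{itemize}

Fact (E) is just (C) applied to the irreducible components of $S$ not
contained in $A$, whose union is $\overline{S\setminus A}$.

For the easy implications it is convenient to restate the definition.

\begin{Rem}
\label{interior}
Points $x_1,\dots,x_i$ of one fibre can be approximated by general fibres
if and only if $f(U_1)\cap\dots\cap f(U_i)$ has nonempty interior for all
neighbourhoods $U_l$ of $x_l$.
\end{Rem}

Indeed, the points can never be approximated outside such an intersection,
which gives one direction. For the other, let the $U_l$ shrink to the
$x_l$, and at each stage pick $y_n$ in the intersection but not in the
given boundary set. In the language of \cite{KT}, the remark says that
$\phi(f)\geq i$ if and only if the $i$-th fibred power of $f$ is quasiopen.

\section{Full fibres.}

Throughout this section $f:X\to Y$ is any holomorphic map, $x\in X$ and
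$y=f(x)$. For a subset $Z$ of $Y\times\C^k$ we write
$Z_v=\{t:(v,t)\in Z\}$.

\begin{Lem}
\label{model}
There are open neighbourhoods $U$ of $x$ and $V$ of $y$, an open ball
$W\subset\C^k$ with $k\geq0$, and a finite holomorphic map
$F=(f,g):U\to V\times W$ whose image $Z$ is analytic and satisfies $Z_y=W$.
\end{Lem}

\proofof{Lemma \ref{model}}
Consider the holomorphic maps $g:U\to\C^k$, defined on an open
neighbourhood of $x$ and with $g(x)=0$, for which $F=(f,g)$ maps $U$
finitely onto a locally analytic set $Z\subset Y\times\C^k$. Any local
embedding of $X$ is such a map, $Z$ being then the graph of $f$. Choose one
with $k$ minimal.

Suppose that $Z_y$ is not a neighbourhood of $0$ in $\C^k$. Then $0$ is
isolated in the intersection of $Z_y$ with some line, which we take as the
last coordinate axis. By (A), forgetting the last coordinate maps an open
neighbourhood $Z'$ of $(y,0)$ in $Z$ finitely onto a locally analytic
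subset of $Y\times\C^{k-1}$. The map $(g_1,\dots,g_{k-1})$ on $F^{-1}(Z')$
contradicts minimality.

Hence $Z_y$ contains a ball $W$ around $0$. Take $V$ and $W$ so small that
$Z\cap(V\times W)$ is closed in $V\times W$, and replace $U$ by
$F^{-1}(V\times W)$.
\eop

We may take $U$ inside any given neighbourhood of $x$, by applying the
lemma to a restriction of $f$. We may also replace $V$ by any smaller open
neighbourhood of $y$, shrinking $U$ and $Z$ accordingly. The locus of
{\it full fibres}
$$
B=\{v\in V:Z_v=W\}=\bigcap_{t\in W}\{v\in V:(v,t)\in Z\}
$$
is analytic in $V$ by (B), and clearly
\begin{equation}
\label{inclusion}
y\in B\subset f(U).
\end{equation}

\begin{Lem}
\label{count}
If $d\geq1$ and $\dim V\leq d$, then some $d$ points of $f^{-1}(y)$ cannot
be approximated outside $B$.
\end{Lem}

\proofof{Lemma \ref{count}}
Consider the following analytic subsets $E\subset A\subset S$ of
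$V\times W^d$:
$$
E=\{y\}\times W^d,\qquad A=B\times W^d,\qquad
S=\{(v,t_1,\dots,t_d):t_1,\dots,t_d\in Z_v\}.
$$
For $v\in V\setminus B$ the set $Z_v$ is a proper analytic subset of $W$,
so it is empty or of dimension at most $k-1$. By (D), either $S\setminus A$
is empty or
$$
\dim(S\setminus A)\ \leq\ d+d(k-1)\ =\ dk\ =\ \dim E.
$$
By (E), some point $(y,t_1,\dots,t_d)$ of $E$ is therefore not in the
closure of $S\setminus A$.

Choose $x_l\in U$ with $F(x_l)=(y,t_l)$. If sequences $y_n$ and $x_{ln}$
approximated $x_1,\dots,x_d$ outside $B$, then for large $n$ the points
$(y_n,g(x_{1n}),\dots,g(x_{dn}))$ would be defined, would lie in
$S\setminus A$, and would converge to $(y,t_1,\dots,t_d)$. This is
impossible.
\eop

\section{Locally irreducible targets.}

\proofof{Theorem \ref{main}}
If $f$ is open, the intersection in Remark \ref{interior} is a
neighbourhood of $f(x_1)$. Thus 3 implies 1, and 1 trivially implies 2.

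Assume 2. We may suppose that $d\geq1$, since every map to a discrete space
is open. Let $\Omega$ be a neighbourhood of a point $x\in X$. Apply Lemma
\ref{model} with $U\subset\Omega$ and $V$ irreducible. As $\phi(f)\geq d$,
Lemma \ref{count} shows that $B$ is not a boundary set. So $B=V$ by (C),
and $V\subset f(\Omega)$ by (\ref{inclusion}). Hence $f$ is open.
\eop

\section{Arbitrary targets.}

The reduction of Theorem \ref{normal} to Theorem \ref{main} and the
branch-by-branch argument for Theorem \ref{reducible} follow \cite{KT},
with our two lemmas in place of the Rank Theorem.

\medskip

\proofof{Theorem \ref{normal}}
Theorem \ref{main} applies to $\hat f$, so it is enough to show that $f$ is
open if and only if $\hat f$ is. For open sets $N\subset\hat Y$ and
$U\subset X$ we have
$$
\hat f(N\times_YU)=N\cap\pi^{-1}(f(U)).
$$
Thus $\hat f$ is open exactly when all the sets $\pi^{-1}(f(U))$ are open.
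Since $\pi$ is a closed continuous surjection, this holds exactly when all
the sets $f(U)$ are open.
\eop

\proofof{Theorem \ref{reducible}}
Let $Y'$ be a branch at $y$ and let $x\in f^{-1}(y)$. Apply Lemma
\ref{model} to $f^{Y'}$, with $V$ irreducible and with $U$ so small that
$U$ and $U\cap f^{-1}(y)$ attain their dimensions at $x$. Finite
surjections preserve dimension, so these dimensions are $\dim Z$ and $k$.
Hence $\rho_xf^{Y'}=\dim Z-k$. As $V\times W$ is irreducible, (C) gives
\begin{equation}
\label{rank}
\rho_xf^{Y'}=\dim_yY'\quad\Longleftrightarrow\quad Z=V\times W
\quad\Longleftrightarrow\quad B=V.
\end{equation}

Assume 3, and let $Y'$ be the branch that it provides at $y$. By
(\ref{inclusion}) and (\ref{rank}), the image of any neighbourhood of any
point of $f^{-1}(y)$ contains a neighbourhood of $y$ in $Y'$. A finite
intersection of such images contains one too, and so has nonempty interior
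in $Y$. By Remark \ref{interior}, condition 1 holds. Clearly 1 implies 2.

Finally, suppose that 3 fails at $y$. Then $y$ is not isolated, so the
branches $Y_1,\dots,Y_s$ at $y$ have dimensions $d_1,\dots,d_s\geq1$. By
(\ref{rank}) and Lemma \ref{count}, for each $j$ there are a nowhere dense
set $B_j\subset Y_j$ and $d_j$ points of $f^{-1}(y)$ which cannot be
approximated by fibres over $Y_j\setminus B_j$. Together these points form
a tuple of length at most $D$. It cannot be approximated outside the
nowhere dense set $B_1\cup\dots\cup B_s$, because any sequence $y_n\to y$
has a subsequence in a single $Y_j$. Thus $\phi(f)<D$, and 2 implies 3.
\eop

\end{document}
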